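\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[Teichm\"uller space and its asymptotic cone]{Teichm\"uller space lies at bounded distance from its asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\HHH}{\mathbf H}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathcal C_{\mathrm{bd}}}
\newcommand{\ML}{\mathcal{ML}_{\mathrm{bd}}}
\newcommand{\PML}{\mathcal{PML}_{\mathrm{bd}}}
\newcommand{\LL}{\mathbf L}
\newcommand{\RR}{\mathbf R}
\newcommand{\La}{\mathbf\Lambda}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
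\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}


\begin{document}

\begin{abstract}
The Liouville embedding realizes the Teichm\"uller space $\T(X_0)$ of a hyperbolic Riemann surface as a set of bounded geodesic currents. Bonahon and \v Sari\'c proved that its asymptotic cone is the space $\ML(X_0)$ of bounded measured geodesic laminations. We construct a canonical homeomorphism $\T(X_0)\to\ML(X_0)$ that moves each Liouville current by at most a universal constant, for a norm inducing the uniform weak* topology. We also show that rescaled earthquake paths converge at the rate $(\log t)/t$. Both estimates have optimal order. As a consequence, the Thurston bordification of $\T(X_0)$ is homeomorphic to the closed unit ball of a Banach space.
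\end{abstract}

\maketitle

Thurston compactified the Teichm\"uller space of a compact hyperbolic surface to a closed ball, whose boundary sphere consists of projective measured geodesic laminations \cite{FLP}. Bonahon \cite{Bo} recovered this boundary by sending each hyperbolic metric to its Liouville geodesic current. In his picture, Teichm\"uller space resembles a sheet of a hyperboloid and the measured laminations form the light cone.

Following earlier work of \v Sari\'c \cite{Sar1}, Bonahon and \v Sari\'c \cite{BS} extended the construction to every conformally hyperbolic Riemann surface $X_0$. They endow the space $\CC(X_0)$ of bounded geodesic currents with the uniform weak* topology, and prove that the Liouville map $\LL\colon\T(X_0)\to\CC(X_0)$ is a proper embedding with closed image. They then show that the asymptotic cone of the image is the space $\ML(X_0)$ of bounded measured geodesic laminations, and that $\frac1t\LL(E^{t\alpha}[f])\to\alpha$ along each earthquake path. This defines the Thurston bordification $\T(X_0)\cup\PML(X_0)$.

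These results do not say how far a Liouville current can be from the cone, nor do they identify the topological type of the bordification. We answer both questions. Distances are measured with the \emph{uniform Kantorovich norm}
$$
\|\mu\|=\sup_{o,\,\xi}\Bigl|\int\xi\,d\mu\Bigr|.
$$
Here $o$ ranges over the universal cover, and $\xi$ over the functions that are supported on the geodesics meeting the unit ball around $o$ and are $1$--Lipschitz for the angle metric seen from $o$. This norm is equivalent to the H\"older norm of exponent $1$ of \cite{Sar1, MS}, and it induces the uniform weak* topology on $\CC(X_0)$; see \S\ref{sect:Norm}.

\begin{thm}\label{thm:Main}
There is a universal constant $C$ such that, for every conformally hyperbolic Riemann surface $X_0$, there is a homeomorphism $\La\colon\T(X_0)\to\ML(X_0)$ with
$$
\bigl\|\LL([f])-\La([f])\bigr\|\leq C\qquad\text{for every }[f]\in\T(X_0).
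$$
\end{thm}

In particular, the Hausdorff distance between $\LL(\T(X_0))$ and $\ML(X_0)$ is at most $C$. The identification of the asymptotic cone in \cite[Theorem~2]{BS} follows by rescaling. The map $\La$ is explicit, and commutes with conformal automorphisms and with passing to covers. The estimate is proved in \S\ref{sect:Crossings}, and the homeomorphism property in \S\ref{sect:Homeo}.

The first candidate for $\La$ would be the earthquake measure. It misses by a logarithm. We write $L_f=\LL([f])$.

\begin{thm}\label{thm:Earthquake}
There is a universal constant $C$ such that, for every $X_0$, every $[f]\in\T(X_0)$ and every $\alpha\in\ML(X_0)$,
$$
\bigl\|\LL(E^\alpha[f])-\alpha\bigr\|\leq C\,\|L_f\|\log\Bigl(2+\frac{\|\alpha\|}{\|L_f\|}\Bigr).
$$
\end{thm}

Thus the limit of \cite[Theorem~3]{BS} is attained at the rate $(\log t)/t$, uniformly for $[f]$ and $\alpha$ in bounded sets. Theorem~\ref{thm:Earthquake} is proved in \S\ref{sect:Earthquakes}.

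Neither estimate can be improved. For a concave modulus of continuity $\omega$, define $\|\ \|_\omega$ in the same way as $\|\ \|$, using test functions with modulus of continuity $\omega$.

\begin{thm}\label{thm:Optimal}
When $X_0$ is the disk, there exist $\alpha\in\ML(X_0)$ and $c>0$ such that, for all large $t$, the current $L_t=\LL(E^{t\alpha}[\id])$ satisfies
$$
\|L_t-t\alpha\|\geq c\log t
\qquad\text{and}\qquad
\|L_t-\beta\|_\omega\geq c\,t\,\omega(1/t)
$$
for every $\beta\in\ML(X_0)$ and every concave modulus of continuity $\omega$.
\end{thm}

So the distance to the cone need not tend to $0$ at infinity. It becomes unbounded as soon as $\omega(r)/r\to\infty$ when $r\to0$, for instance for every H\"older exponent less than $1$. The example is given in \S\ref{sect:Optimal}.

The estimates also yield the missing part of the analogy with Thurston's theorem. Let $\Z(X_0)$ be the Banach space of Zygmund vector fields that is tangent to $\T(X_0)$ at its base point.

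\begin{thm}\label{thm:Ball}
For every $X_0$, the Thurston bordification $\T(X_0)\cup\PML(X_0)$ is homeomorphic to the closed unit ball of $\Z(X_0)$, with $\T(X_0)$ corresponding to the open ball. The homeomorphism can be chosen to send the earthquake rays issued from any given point to the radii.
\end{thm}

This is proved in \S\ref{sect:Ball}.

To construct $\La$, we observe that the formula for an infinitesimal earthquake makes sense for every bounded current $\mu$, even when its geodesics cross. By a theorem of Gardiner \cite{Ga}, the resulting vector field comes from a unique lamination $\RR(\mu)$, and we set $\La=\RR\circ\LL$. The main step, Theorem~\ref{thm:Stability}, bounds $\|\mu-\RR(\mu)\|$ by the square root of a weighted count of the self-crossings of $\mu$. For Liouville currents, M\"obius invariance bounds this count by a universal constant.

\medskip
Besides \cite{BS}, the closest earlier work is that of Miyachi and \v Sari\'c \cite{MS}, whose continuity theorems for earthquakes we use. Hu \cite{Hu} compared the size of an earthquake measure with the cross-ratio distortion of the earthquake, up to multiplicative constants, and derivatives of $\LL$ along earthquake paths are computed in \cite{DSW}. For earthquakes and the Thurston boundary of surfaces of finite type, see \cite{Ke, Pa}. The description of laminations by convex functions on Minkowski space goes back to Mess \cite{Me}. Its relation to infinitesimal earthquakes is developed in \cite{BoSe, Di}, and the Laplace equation of \S\ref{subsect:Energy} appears for laminations in \cite{BF}. Lemma~\ref{lem:Boxes} is a variant of estimates in \cite[\S5]{BS}, and Proposition~\ref{prop:Injective} is inspired by Kerckhoff's monotonicity of angles along earthquakes \cite{Ke}.

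\section{Geodesic currents and the uniform Kantorovich norm}\label{sect:Norm}

\subsection{The norm}
Identify the universal cover of $X_0$ with the hyperbolic plane $\HH$. Let $S^1$ be its circle at infinity and $\HHH$ its group of orientation-preserving isometries. All our currents are balanced, so we regard them as $\pi_1(X_0)$--invariant Radon measures on the space $G$ of unoriented geodesics. In particular $\CC(X_0)\subset\CC(\HH)$. We write $A\lesssim B$ when $A\leq CB$ for a universal constant $C$, and $A\asymp B$ when this holds in both directions.

For $o\in\HH$, let $d_o$ be the angle metric on $S^1$ seen from $o$. It induces a metric $d_o$ on $G$, by adding the distances between endpoints matched in the better of the two ways. Let $G_o(R)$ be the set of geodesics passing within distance $R$ of $o$. The norm $\|\mu\|$ is defined, for a difference $\mu$ of Radon measures, with the $1$--Lipschitz functions supported in $G_o(1)$.

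Partitions of unity give three elementary properties. First,
\begin{equation}\label{eq:Partition}
\Bigl|\int\xi\,d\mu\Bigr|\leq C(R)\operatorname{Lip}_{d_o}(\xi)\,\|\mu\|\qquad\text{when $\xi$ is supported in }G_o(R).
\end{equation}
Second, to bound $\|\mu\|$ up to a constant factor it suffices to test the images of $\mu$ under $\HHH$ against the $1$--Lipschitz functions supported in one fixed nonempty open set. Third, for positive $\mu$,
\begin{equation}\label{eq:Mass}
\|\mu\|\asymp\sup_o\mu(G_o(1)).
\end{equation}
Hence the geodesics meeting a path of length $\ell$ have $\mu$--mass $\lesssim(1+\ell)\|\mu\|$.

\begin{lem}\label{lem:Topology}
A geodesic current is bounded if and only if its norm is finite. The distance $\|\mu-\nu\|$ induces the uniform weak* topology on $\CC(X_0)$.
\end{lem}

\begin{proof}
The uniform weak* topology is defined by the seminorms $\|\mu\|_\xi=\sup_{\phi\in\HHH}|\int\xi\circ\phi\,d\mu|$, for $\xi$ continuous with compact support, and is metrizable \cite[\S2]{BS}. A current is bounded when all these are finite, so the first claim follows from \eqref{eq:Mass}. If $\mu_n\to\mu$ in either sense, then $\|\mu_n\|$ is bounded. For $\xi$ supported in a fixed compact set, $\|\mu_n-\mu\|_\xi$ therefore depends continuously on $\xi$ for the supremum norm, uniformly in $n$. One implication now follows from the density of Lipschitz functions, and the other from the Arzel\`a--Ascoli theorem.
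\end{proof}

For the ordinary weak* topology, closed balls of $\CC(X_0)$ are compact and metrizable, and $\ML(X_0)$ is closed in $\CC(X_0)$.

\subsection{Liouville currents and earthquakes}\label{subsect:Facts}
The Liouville measure $L$ is $dx\,dy/(x-y)^2$ in the upper half-plane model. A box $Q=[a,b]\times[c,d]$, with corners in counterclockwise order, has mass $\log\frac{(a-c)(b-d)}{(a-d)(b-c)}$. We represent points of $\T(X_0)$ by quasisymmetric homeomorphisms $h$ of $S^1$, up to postcomposition with $\HHH$, so that $L_h(Q)=L(h(Q))$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The map $\LL$ is a homeomorphism onto a closed subset of $\CC(X_0)$, and its projectivization is a homeomorphism onto its image. Also $\|L_h\|\gtrsim1$, because one of the boxes $[a,b]\times[c,d]$ and $[b,c]\times[d,a]$ has $L_h$--mass at least $\log2$. See \cite[\S3]{BS}.

\item[(F2)] A sequence $h_n$ is uniformly quasisymmetric exactly when $\|L_{h_n}\|$ is bounded. After normalization at three points, a subsequence then converges uniformly to a quasisymmetric homeomorphism $h$, and $L_{h_n}\to L_h$ weak* along it. See \cite[\S3]{BS} and \cite[\S II.5]{LV}.

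\item[(F3)] For each $[f]$, the left earthquake map $\alpha\mapsto E^\alpha[f]=[E^{f_*\alpha}\circ f]$ is a homeomorphism $\ML(X_0)\to\T(X_0)$. See \cite{Th, GHL, Sar2, MS}, and \cite[\S6]{BS} for the change of base point.

\item[(F4)] If $\alpha_n\to\alpha$ weak* in $\ML(\HH)$ with $\|\alpha_n\|$ bounded, the normalized homeomorphisms representing $E^{\alpha_n}[f]$ converge pointwise, hence uniformly, to the one representing $E^\alpha[f]$ \cite[Proposition~3.3]{Sar2}. Every $\alpha\in\ML(\HH)$ is such a limit of laminations with finitely many leaves.
\end{enumerate}

We also use a direct consequence of the definition of a left earthquake. If it is normalized to be the identity on a leaf or on a complementary region, then it fixes the ideal points of that stratum, and moves the points of each remaining arc of $S^1$ weakly counterclockwise within the arc.

\section{The vector field of a geodesic current}

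\subsection{Potentials}
Realize $\HH$ as the hyperboloid in Minkowski space $\R^{2,1}$, with base point $o=(0,0,1)$. For $x\in S^1\subset\R^2$ let $\hat x=(x,1)$. Each $g\in G$ has a unit normal $n_g$, which we choose measurably with $\langle o,n_g\rangle\leq0$. The \emph{potential} of $\mu\in\CC(\HH)$ is the homogeneous function
$$
\psi_\mu(p)=\int_G\langle p,n_g\rangle^+\,d\mu(g)
$$
on the closed future cone, where $a^+=\max\{a,0\}$. It is locally Lipschitz on $\HH$, since only the geodesics meeting $[o,p]$ contribute. Changing $o$ changes $\psi_\mu$ by a linear function.

Let $o_k$ be the point at distance $k$ from $o$ on the ray to $x\in S^1$. By elementary hyperbolic geometry,
\begin{equation}\label{eq:Decay}
\begin{gathered}
\text{if }\langle\hat x,n_g\rangle>0\text{ and }|d(o,g)-k|\leq1,\\
\text{then }g\in G_{o_k}(3)\text{ and }\langle\hat x,n_g\rangle\lesssim\E^{-k}.
\end{gathered}
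\end{equation}
Therefore the integral $\psi_\mu(\hat x)$ converges uniformly in $x$, and defines a continuous vector field
$$
V_\mu(x)=\psi_\mu(\hat x)\,\partial_\theta
$$
on $S^1$. We consider it modulo the M\"obius fields $\langle\hat x,v\rangle\partial_\theta$. Then $\mu\mapsto V_\mu$ is linear and $\HHH$--equivariant. In the upper half-plane model, the geodesic $g$ with endpoints $p<q$ contributes, modulo M\"obius fields,
\begin{equation}\label{eq:Bump}
e_g(x)=\frac{\bigl((x-p)(q-x)\bigr)^+}{q-p}.
\end{equation}
When $\mu$ is a lamination, $V_\mu$ is thus its infinitesimal earthquake.

A \emph{four-point functional} is a linear form $\Theta(V)=\sum_{j=1}^4c_jV(x_j)$ that vanishes on M\"obius fields, that is, with $\sum c_j\hat x_j=0$. The \emph{Zygmund space} $\Z$ consists of the continuous vector fields, modulo M\"obius fields, for which the cross-ratio norm
$$
\|V\|_\Z=\sup_{\phi\in\HHH}|\Theta_0(\phi^*V)|,\qquad\Theta_0(V)=V(1)-V(\I)+V(-1)-V(-\I),
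$$
is finite. The Banach space $\Z(X_0)$ is the subspace of $\pi_1(X_0)$--invariant classes.

\begin{lem}\label{lem:FourPoint}
For $\mu,\nu\in\CC(\HH)$ we have $\|V_\mu-V_\nu\|_\Z\lesssim\|\mu-\nu\|$. For each four-point functional $\Theta$, the function $\mu\mapsto\Theta(V_\mu)$ is weak* continuous on bounded subsets of $\CC(\HH)$.
\end{lem}

\begin{proof}
We have $\Theta(V_\mu)=\int K\,d\mu$ with $K(g)=\sum c_j\langle\hat x_j,n_g\rangle^+$. Since $\sum c_j\hat x_j=0$, the function $K$ does not depend on the sign of $n_g$ and is locally Lipschitz. Consider the partition of unity $\chi_k(g)=(1-|d(o,g)-k|)^+$, $k\geq0$.

Let $k\geq3$. By \eqref{eq:Decay}, the function $\langle\hat x_j,n_g\rangle^+\chi_k(g)$ is supported in $G_{o_k}(3)$, with $o_k$ on the ray to $x_j$. In an orthonormal frame based at $o_k$, the vectors $\hat x_j$ and $o$ have sizes $\asymp\E^{-k}$ and $\asymp\E^k$, while $|\langle o,n_g\rangle|=\sinh d(o,g)\asymp\E^k$ on the support. So this function has Lipschitz constant $\lesssim\E^{-k}$ for $d_{o_k}$.

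By \eqref{eq:Partition}, it follows that $|\int K\chi_k\,d(\mu-\nu)|\leq C(\Theta)\E^{-k}\|\mu-\nu\|$ for all $k\geq0$. Summing over $k$ and using equivariance gives the first claim. Taking $\nu=0$ shows that the series $\sum_k\int K\chi_k\,d\mu$ converges uniformly on bounded sets, which gives the second.
\end{proof}

\subsection{A retraction onto measured laminations}

\begin{thm}[Gardiner \cite{Ga}, Miyachi--\v Sari\'c \cite{MS}]\label{thm:GMS}
The map $\alpha\mapsto V_\alpha$ is a homeomorphism from $\ML(\HH)$, with the uniform weak* topology, onto $\Z$.
\end{thm}

By homogeneity, $\|V_\alpha\|_\Z\asymp\|\alpha\|$ for laminations. By equivariance, the map restricts to a homeomorphism $\ML(X_0)\to\Z(X_0)$. We can therefore define a continuous retraction
$$
\RR\colon\CC(X_0)\to\ML(X_0)\qquad\text{by}\qquad V_{\RR(\mu)}=V_\mu,
$$
and the map of Theorem~\ref{thm:Main} is $\La=\RR\circ\LL$.

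\section{Geodesic currents with few crossings}\label{sect:Crossings}

\subsection{The crossing energy}\label{subsect:Energy}
For a point $p$ of a geodesic $g$, set
$$
U_\mu(g,p)=\frac12\int_{g'\text{ crossing }g}\E^{-d(p,\,g\cap g')}\sin\angle(g,g')\,d\mu(g').
$$
Cutting $g$ into unit segments shows that $U_\mu\lesssim\|\mu\|$. For a weight $w\geq0$ on $\HH$, set
$$
J_w(\mu,\nu)=\int_G\int_g w(p)\,U_\nu(g,p)\,dp\,d\mu(g).
$$
Write $J_o$ when $w$ is the integrable function $w_o=\cosh^{-2}d(o,\cdot)$. The \emph{crossing energy} of $\mu$ is
$$
\II(\mu)=\sup_{o\in\HH}J_o(\mu,\mu).
$$
It is finite for bounded currents, and it vanishes for laminations.

\begin{thm}\label{thm:Stability}
If $\mu,\nu\in\CC(\HH)$ satisfy $V_\mu=V_\nu$, then $\|\mu-\nu\|^2\lesssim\II(\mu)+\II(\nu)$. In particular,
$$
\|\mu-\RR(\mu)\|\lesssim\sqrt{\II(\mu)}.
$$
\end{thm}

The proof uses two lemmas. The first compares the potentials.

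\begin{lem}\label{lem:Energy}
If $V_\mu=V_\nu$, there is a function $u$ on $\HH$, differing from $\psi_\nu-\psi_\mu$ by a linear function, such that
$$
\int_\HH w_o\bigl(u^2+|\nabla u|^2\bigr)+J_o(\mu,\nu)+J_o(\nu,\mu)\leq J_o(\mu,\mu)+J_o(\nu,\nu).
$$
\end{lem}

\begin{proof}
Choose the linear function so that the homogeneous function $u$ vanishes on the light cone. Parametrize a geodesic through $p$ as $g(s)=\frac12(\E^sx_++\E^{-s}x_-)$, with $g(0)=p$ and $x_\pm$ null. For $g'\in G$ put $a_\pm=\langle x_\pm,n_{g'}\rangle$. The number
$$
\tfrac12\bigl(a_+^++a_-^+\bigr)-\bigl(\tfrac12(a_++a_-)\bigr)^+
$$
is $0$ unless $g'$ crosses $g$, and then it is $\frac12\min\{|a_+|,|a_-|\}$. If the crossing is at $g(s_0)$ with angle $\theta$, then $|a_\pm|=\E^{\mp s_0}\sin\theta$. Hence $U_\mu(g,p)=\frac12(\psi_\mu(x_+)+\psi_\mu(x_-))-\psi_\mu(p)$. Since $u(x_\pm)=0$, we obtain
\begin{equation}\label{eq:u}
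u(p)=U_\mu(g,p)-U_\nu(g,p)\qquad\text{for every }g\ni p.
\end{equation}
In particular $u$ is bounded.

Linear functions satisfy $\Delta f=2f$ on $\HH$, and the normal derivative of $\langle p,n_g\rangle^+$ jumps by $1$ across $g$. Therefore
$$
\Delta u=2u+\rho_\nu-\rho_\mu
$$
as distributions, where $\rho_\mu$ is the $\mu$--integral of the length measures of the geodesics. For $w\geq0$ smooth with compact support, test this equation against the Lipschitz function $wu$, as is permitted by mollification. Using \eqref{eq:u}, we get
\begin{align*}
\int w|\nabla u|^2+\int\bigl(2w-\tfrac12\Delta w\bigr)u^2
&=\int wu\,d\rho_\mu-\int wu\,d\rho_\nu\\
&=J_w(\mu,\mu)+J_w(\nu,\nu)-J_w(\mu,\nu)-J_w(\nu,\mu).
\end{align*}
Now $\Delta w_o=2w_o-6w_o^2\leq2w_o$ and $|\nabla w_o|\leq2w_o$. Let $w$ be $w_o$ times a radial cutoff decreasing from $1$ to $0$ between radii $R$ and $R+1$. The error terms are at most a constant times $\sup u^2\int_{d(o,\cdot)\geq R}w_o$, which tends to $0$ as $R\to\infty$.
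\end{proof}

\subsection{A rearrangement lemma}
For a finite measure $m$ on $[-1,1]^2$, let $F_j(x)=m\{z_j\leq x\}$, $j=0,1$, be the distribution functions of its marginals. Define its \emph{discordance} as
$$
\DD(m)=\iint_{z_0'<z_0,\ z_1<z_1'}(z_1'-z_1)\,dm(z)\,dm(z').
$$

\begin{lem}\label{lem:Rearrange}
Let $m$, $m'$ be two such measures, with distribution functions $F_j$, $F_j'$. Let $\xi\colon\R^2\to\R$ be $1$--Lipschitz in each variable and vanish outside a product of intervals $W_0\times W_1$. Then, for every $\kappa\in\R$,
$$
\Bigl|\int\xi\,dm-\int\xi\,dm'\Bigr|\leq3\sqrt{\DD(m)}+3\sqrt{\DD(m')}+\sum_{j=0,1}\int_{W_j}|F_j-F_j'-\kappa|\,dx.
$$
\end{lem}

\begin{proof}
Let $Z_j(\sigma)=\inf\{x;\,F_j(x)\geq\sigma\}\in[-\infty,\infty]$ be the quantile functions, and let $\xi$ be $0$ at infinity. We first compare $m$ with its monotone rearrangement, by proving that
\begin{equation}\label{eq:Monotone}
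\Bigl|\int\xi\,dm-\int_\R\xi\bigl(Z_0(\sigma),Z_1(\sigma)\bigr)\,d\sigma\Bigr|\leq3\sqrt{\DD(m)}.
\end{equation}
Let $P$ be the product of $m$ with Lebesgue measure on $[0,1]$, and set $\sigma(z,\tau)=m\{z';\,z'\prec z\}+\tau\,m\{z\}$ for the strict lexicographic order $\prec$. Then $\sigma$ sends $P$ to Lebesgue measure on an interval $[0,|m|]$, and $z_0=Z_0(\sigma)$ almost everywhere. This is the usual quantile transform, applied to the first marginal and then on each vertical segment of positive mass.

The functions $z_1$ and $Z_1(\sigma)$ have the same distribution. So the sets
$$
A_x=\{z_1\leq x<Z_1(\sigma)\}\qquad\text{and}\qquad A_x'=\{Z_1(\sigma)\leq x<z_1\}
$$
have the same measure $a(x)$. If $(z,\tau)\in A_x$ and $(z',\tau')\in A_x'$, then $\sigma(z',\tau')<\sigma(z,\tau)$ and $z_1\leq x<z_1'$, which forces $z_0'<z_0$. Thus $\int a(x)^2\,dx\leq\DD(m)$. The left side of \eqref{eq:Monotone} is at most
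$$
\int|z_1-Z_1(\sigma)|\,dP=2\int_{-1}^1a(x)\,dx\leq2\sqrt{2\DD(m)},
$$
which proves \eqref{eq:Monotone}.

Next, $|\xi(Z_0(\sigma),Z_1(\sigma))-\xi(Z_0'(\sigma-\kappa),Z_1'(\sigma-\kappa))|$ is at most the sum over $j$ of the length of the part of $W_j$ between $Z_j(\sigma)$ and $Z_j'(\sigma-\kappa)$. A given $x$ lies between these two numbers for a set of $\sigma$ of measure $|F_j(x)-F_j'(x)-\kappa|$. Integrate in $\sigma$, and apply \eqref{eq:Monotone} to $m$ and $m'$.
\end{proof}

\subsection{The distance from a current to its retraction}

\begin{proof}[Proof of Theorem~\ref{thm:Stability}]
Let $A>0$ satisfy $A^2\geq\II(\mu)+\II(\nu)$, and put $\lambda=\mu+\nu$. We work in the Klein model centered at $o$, with coordinates $(x,y)$. Geodesics are straight lines, and a non-horizontal one has an equation $x=a+by$. Let $\epsilon=\frac1{100}$ and let $N$ be the set of lines with $|a|,|b|<\epsilon$. By equivariance, it suffices to prove that $|\int\xi\,d(\mu-\nu)|\lesssim A$ for every $1$--Lipschitz function $\xi$ supported in $N$.

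Let $D$ be the Euclidean disk of radius $\frac23$. In $D$, the sines of Euclidean and hyperbolic angles are comparable. Lemma~\ref{lem:Energy} gives $J_o(\lambda,\lambda)\leq2A^2$, and so
\begin{equation}\label{eq:Crossing}
\iint_{g\text{ crosses }g'\text{ in }D}\sin\angle(g,g')\,d\lambda(g)\,d\lambda(g')\lesssim A^2.
\end{equation}
The same lemma shows that $\bar u(x,y)=u(x,y,1)$ satisfies
\begin{equation}\label{eq:Gradient}
\int_D|\nabla\bar u|\,dx\,dy\lesssim A.
\end{equation}
Consider the rectangle $B=[-2\epsilon,2\epsilon]\times[-\frac14,\frac14]$. Split the lines meeting $B$ into the set $G_{\mathrm{st}}$ of steep lines, with $|b|\leq1$, and the set $G_{\mathrm{fl}}$ of the remaining flat lines.

\step{1} \emph{We may assume that $\lambda(G_{\mathrm{fl}})\lesssim A$.}
\medskip

Each flat line crosses each line of $N$ inside $D$, at an angle whose sine is $\gtrsim1$. By \eqref{eq:Crossing}, $\lambda(N)\,\lambda(G_{\mathrm{fl}})\lesssim A^2$. If $\lambda(N)\leq A$ we are done, because $|\xi|\lesssim1$. Otherwise $\lambda(G_{\mathrm{fl}})\lesssim A$.

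\step{2} \emph{The steep lines of $\mu$ and $\nu$ have close marginals.}
\medskip

For a steep line,
$$
\langle(x,y,1),n_g\rangle=\pm k(g)(x-a-by),\qquad k(g)=(1+b^2-a^2)^{-1/2}\asymp1.
$$
Let $m_\mu$ be the restriction of $k\mu$ to $G_{\mathrm{st}}$, and let $H_\mu(x,y)=m_\mu\{a+by\leq x\}$. Lines missing $B$ do not contribute to $\psi_\mu$ on $B$. Almost everywhere on $B$, the derivative $\partial_x\psi_\mu(x,y,1)$ is therefore the sum of $H_\mu(x,y)$, of a constant, and of a term of size $\lesssim\mu(G_{\mathrm{fl}})$. The same holds for $\nu$.

By \eqref{eq:Gradient} and Step~1, there is a constant $\kappa$ with $\int_B|H_\mu-H_\nu-\kappa|\lesssim A$. Hence there are heights $y_0\in[-\frac14,-\frac18]$ and $y_1\in[\frac18,\frac14]$ such that
$$
\int_{-2\epsilon}^{2\epsilon}|H_\mu(x,y_j)-H_\nu(x,y_j)-\kappa|\,dx\lesssim A,\qquad j=0,1.
$$

\step{3} \emph{Conclusion.}
\medskip

Use $z_j=a+by_j$ as coordinates on $G_{\mathrm{st}}$. Then $m_\mu$ and $m_\nu$ become measures on $[-1,1]^2$, with distribution functions $H_\mu(\cdot,y_j)$ and $H_\nu(\cdot,y_j)$. Two steep lines with $z_0'<z_0$ and $z_1<z_1'$ cross between the heights $y_0$ and $y_1$, hence in $D$, and
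$$
z_1'-z_1\leq|b-b'|\lesssim\sin\angle(g,g').
$$
So $\DD(m_\mu)+\DD(m_\nu)\lesssim A^2$ by \eqref{eq:Crossing}. The function $\xi/k$ has Lipschitz constant $\lesssim1$ in these coordinates, and vanishes outside $[-2\epsilon,2\epsilon]^2$. Lemma~\ref{lem:Rearrange} now gives $|\int\xi\,d(\mu-\nu)|=|\int(\xi/k)\,d(m_\mu-m_\nu)|\lesssim A$.
\end{proof}

\begin{rem}
When $X_0$ is compact, the invariant measure $U_\mu\,dp\,d\mu$ descends to a measure on $X_0$ whose mass is at most the self-intersection number $i(\mu,\mu)$. Theorem~\ref{thm:Stability} then gives $\|\mu-\RR(\mu)\|\leq C(X_0)\sqrt{i(\mu,\mu)}$ for every geodesic current $\mu$.
\end{rem}

\subsection{Liouville currents have bounded crossing energy}
Fix $o\in\HH$ and two points $p,p'\in S^1$. Consider the pairs $(g,g')$ where $g$ crosses the geodesic $pp'$ and $g'$ crosses $g$. Let $x'$ be the endpoint of $g'$ on the same side of $g$ as $p'$. Apart from the case $x'=p'$, which has measure $0$ for Liouville currents, $x'$ lies between $p'$ and an endpoint $x$ of $g$. Let $\delta(g,g')$ be the angular length, seen from $o$, of the arc from $x$ to $x'$ that avoids $p'$.

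\begin{lem}\label{lem:Dilog}
For every quasisymmetric homeomorphism $h$,
$$
\iint\delta(g,g')\,dL_h(g)\,dL_h(g')=\frac{2\pi^3}3.
$$
\end{lem}

\begin{proof}
By Fubini's theorem, the left side is the integral over $z\in S^1$ of the mass of the set of pairs whose arc contains $z$. This set is defined by the cyclic order of the four endpoints and of $p,z,p'$. Apply $h$, and then an isometry, possibly reversing orientation, that sends $h(p),h(z),h(p')$ to $0,1,\infty$. Then $g$ joins $x\in\left]0,1\right[$ to $-v<0$, and $g'$ ranges over the box $[-v,x]\times[1,\infty]$. So the mass is independent of $h$ and $z$, and equals
$$
\int_0^1\!\!\int_0^\infty\log\frac{1+v}{1-x}\,\frac{dv\,dx}{(x+v)^2}
=\int_0^\infty\frac{\log(1+v)}{v(1+v)}\,dv-\int_0^1\frac{\log(1-x)}x\,dx=\frac{\pi^2}3.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:Bounded}
Every $[h]\in\T(X_0)$ satisfies $\II(L_h)\lesssim1$, and therefore $\|L_h-\La([h])\|\lesssim1$.
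\end{prop}

\begin{proof}
Each $w_{o'}$ is dominated by an integral, of total mass $\lesssim1$, of characteristic functions of unit balls. So it suffices to bound $J_w(L_h,L_h)$ when $w$ is the characteristic function of the unit ball around a point $o$.

Let $q\in g$ lie in this ball. Normalize so that $g$ joins $0$ to $\infty$ and $q=\I$. If $g'$ joins $-v<0$ to $v'>0$, then
$$
\E^{-d(q,\,g\cap g')}\sin\angle(g,g')=\frac{2\min\{vv',1\}}{v+v'}\leq2\min\Bigl\{v,\frac1v,v',\frac1{v'}\Bigr\}.
$$
This is $\lesssim$ the $d_q$--distance from either endpoint of $g'$ to the nearest endpoint of $g$. Also $d_q\asymp d_o$. The expression is therefore $\lesssim\delta(g,g')$ whenever $g$ crosses $pp'$.

The compact set $G_o(1)$ is covered by a universal number of sets of geodesics crossing a geodesic $pp'$, and each $g$ meets the unit ball in length at most $2$. Lemma~\ref{lem:Dilog} gives $J_w(L_h,L_h)\lesssim1$. The last claim follows from Theorem~\ref{thm:Stability}.
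\end{proof}

\section{Earthquakes}\label{sect:Earthquakes}

\subsection{Two inequalities on boxes}

\begin{lem}\label{lem:Boxes}
Let $[h]=E^\alpha[f]$ with $\alpha\in\ML(\HH)$. Let $a',a,b,b',c',c,d,d'$ be distinct points of $S^1$ in counterclockwise order, and set $Q=[a,b]\times[c,d]$ and $Q^+=[a',b']\times[c',d']$. Then
\begin{align}
L_h(Q)&\leq\alpha(Q^+)+L_f\bigl([a,c']\times[c,a']\bigr),\label{eq:Upper}\\
\alpha(Q)&\leq L_h(Q^+)+L_f\bigl([b',d]\times[d',b]\bigr).\label{eq:Lower}
\end{align}
\end{lem}

\begin{proof}
Transporting $\alpha$ and the eight points by $f$, we may assume that $f=\id$. We may also assume that $\alpha$ has finitely many leaves. Indeed, both inequalities pass to the limit in (F4), the second after $Q$ is slightly enlarged, because Liouville masses depend continuously on the corners.

\step{1} \emph{An earthquake of amplitude $t$ along one leaf increases the Liouville mass of a box by at most $t$.}
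\medskip

In suitable coordinates the earthquake is the convex function $k(x)=\max\{x,\E^tx\}$, and by continuity we may assume that the corners are finite. The slope $s(x,y)=\frac{k(x)-k(y)}{x-y}$ lies in $[1,\E^t]$ and is nondecreasing in each variable. The cross-ratio is multiplied by
$$
\frac{s(a,c)}{s(a,d)}\cdot\frac{s(b,d)}{s(b,c)}.
$$
One of these two factors is at most $1$, and the other is at most $\E^t$.

\step{2} \emph{Proof of \eqref{eq:Upper}.}
\medskip

Earthquakes along disjoint leaves commute. By Step~1, it suffices to treat the case where $\alpha$ has no leaf in $Q^+$. The closed complementary regions of $\alpha$ are the vertices of a tree. Those with an ideal point in $[b',c']$ form a subtree, and so do those with an ideal point in $[d',a']$. These subtrees meet, since a leaf separating them would belong to $Q^+$.

So one region has ideal points $p'\in[b',c']$ and $p\in[d',a']$. Normalize $h$ to be the identity on it. Then $h$ moves points counterclockwise within the two arcs bounded by $p$ and $p'$. Hence $h(Q)\subset[a,p']\times[c,p]\subset[a,c']\times[c,a']$.

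\step{3} \emph{Proof of \eqref{eq:Lower}.}
\medskip

Assume that $m=\alpha(Q)>0$, and use the upper half-plane with $b=\infty$. List the leaves in $Q$ as $g_i=y_ix_i$, with weights $t_i$, so that
$$
b'<c\leq y_n\leq\dots\leq y_1\leq d<d'<a\leq x_1\leq\dots\leq x_n\leq\infty.
$$
Normalize $h$ to be the identity on the region adjacent to $g_1$ on the side of $d'$. On the region adjacent to $g_n$ on the side of $b'$, it is then equal to $\gamma=\gamma_1\circ\dots\circ\gamma_n$, where $\gamma_i$ translates by $t_i$ from $x_i$ towards $y_i$. The map $\gamma_i$ preserves $\left]-\infty,y_i\right]$, and on this interval
$$
\gamma_i'(w)=\E^{-t_i}\Bigl(\frac{x_i-\gamma_i(w)}{x_i-w}\Bigr)^2\leq\E^{-t_i},
$$
the fraction being $1$ when $x_i=\infty$. Thus $\gamma(y_n)-\gamma(b')\leq\E^{-m}(d-b')$ and $\gamma(b')\leq d$.

Moreover $h(x_1)=x_1$, $h(y_n)=\gamma(y_n)$, $h(d')\geq d'$ and $h(b')\geq\gamma(b')$. So $h(Q^+)$ contains the box $[-\infty,\gamma(b')]\times[\gamma(y_n),d']$, and
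$$
L_h(Q^+)\geq\log\frac{d'-\gamma(b')}{\gamma(y_n)-\gamma(b')}\geq m-\log\frac{d'-b'}{d'-d}=m-L\bigl([b',d]\times[d',b]\bigr).\qedhere
$$
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:Earthquake}]
Put $[h]=E^\alpha[f]$, $K=\|L_f\|\gtrsim1$ and $M=\|\alpha\|$. Parametrize $S^1$ by the angle seen from an arbitrary point $o$. Let $Q$ be a box contained in $[-\frac34,\frac34]\times[\pi-\frac34,\pi+\frac34]$, and obtain $Q^+$ by moving each corner outwards by $r\leq\frac14$.

The geodesics of each error box in Lemma~\ref{lem:Boxes} separate two arcs of length $r$. They therefore meet a fixed path of length $\lesssim\log\frac1r$ through $o$, and have $L_f$--mass $\lesssim K\log\frac1r$. With $\lambda=L_h+\alpha$, this gives
\begin{equation}\label{eq:BoxError}
|L_h(Q)-\alpha(Q)|\leq\lambda(Q^+-Q)+CK\log\tfrac1r.
\end{equation}
Taking $r=\frac14$ in \eqref{eq:Upper} also shows that $\|\lambda\|\lesssim K+M$.

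Now take $r=\frac14K/(K+M)$, and let $\widehat Q=[-1,1]\times[\pi-1,\pi+1]$. By averaging, there is $\ell\in[\frac12,\frac34]$ such that the geodesics of $\widehat Q$ with an endpoint within $r$ of $\pm\ell$ or $\pi\pm\ell$ have $\lambda$--mass $\lesssim r(K+M)\leq K$.

Let $m$ and $m'$ be the restrictions of $L_h$ and $\alpha$ to $[-\ell,\ell]\times[\pi-\ell,\pi+\ell]$. Give the geodesic with endpoints $x,y$ the coordinates $z_0=x$ and $z_1=\pi-y$, so that discordant pairs are crossing pairs. Then $\DD(m')=0$. Also $\DD(m)\lesssim1$, by Lemma~\ref{lem:Dilog} with $p=-\frac\pi2$ and $p'=\frac\pi2$.

Applying \eqref{eq:BoxError} to $[-\ell,x]\times[\pi-\ell,\pi+\ell]$ gives
$$
|F_0(x)-F_0'(x)|\lesssim K\log\tfrac1r+\lambda\bigl([x,x+r]\times[\pi-1,\pi+1]\bigr).
$$
The integral of the last term over $x\in[-\ell,\ell]$ is $\lesssim r(K+M)\leq K$. So $\int_{-\ell}^\ell|F_0-F_0'|\lesssim K\log\frac1r$, and the same holds for $F_1-F_1'$. By Lemma~\ref{lem:Rearrange} with $\kappa=0$,
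$$
\Bigl|\int\xi\,d(L_h-\alpha)\Bigr|\lesssim K\log\tfrac1r\lesssim K\log\bigl(2+\tfrac MK\bigr)
$$
for every $1$--Lipschitz $\xi$ supported in $[-\frac12,\frac12]\times[\pi-\frac12,\pi+\frac12]$. Since $o$ and the origin of angles are arbitrary, the theorem follows.
\end{proof}

\section{The map $\La$ is a homeomorphism}\label{sect:Homeo}

\subsection{The map $\La$ is injective}

\begin{prop}\label{prop:Injective}
If two quasisymmetric homeomorphisms $h_1,h_2$ satisfy $V_{L_{h_1}}=V_{L_{h_2}}$, then $[h_1]=[h_2]$.
\end{prop}

\begin{proof}
Suppose not. By (F3), $[h_2]=E^\alpha[h_1]$ with $\alpha\neq0$. Work in the upper half-plane, with a leaf of $\alpha$ joining $0$ to $\infty$. We can normalize so that $h_1$ and $h_2$ fix $0$ and $\infty$, and $h_2\geq h_1$ on $\R$. Write
$$
h_j(\E^s)=\E^{S_j(s)},\qquad h_j(-\E^s)=-\E^{T_j(s)}.
$$
Then $S_2\geq S_1$ and $T_2\leq T_1$. By quasisymmetry each $S_j-T_j$ is bounded, and therefore so is $S_2-S_1$. Define
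$$
\theta_j(S)=\int_\R\tanh\frac{S_j^{-1}(S)-T_j^{-1}(T)}2\;\frac{dT}{4\cosh^2\frac{S-T}2}.
$$
We have $|\theta_j|\leq1$ and $\theta_1\geq\theta_2$, and the two functions coincide only if $h_1=h_2$.

\step{1} \emph{The integral of $\theta_1-\theta_2$ is controlled by boundary terms.}
\medskip

For a vector field $V$ on $\R$, put $D_s(V)=\E^{-s}(V(\E^s)-V(-\E^s))$. On a M\"obius field this does not depend on $s$, so $D_{s'}-D_s$ is a four-point functional. With $e_g$ as in \eqref{eq:Bump}, define
$$
k_s(g)=\begin{cases}
D_s(e_g)-2\tanh\frac{a-b}2&\text{if $g$ joins $\E^a$ to $-\E^b$ with $a>s$,}\\
D_s(e_g)&\text{otherwise.}
\end{cases}
$$
We ignore the geodesics with an endpoint at $0$, $\infty$ or $\pm\E^s$, which are negligible for Liouville currents. Outside this set $k_s$ is continuous, and $k_s(g)=k_0(\E^{-s}g)$.

When $g$ joins $\E^a$ to $-\E^b$, the number $D_s(e_g)$ equals $2\tanh\frac{a-b}2$ if $a,b>s$, and $0$ if $a,b<s$. It follows that $k_0(g)=0$ unless $g$ separates $1$ from $-1$. In that case \eqref{eq:Bump} gives $|k_0(g)|\lesssim\E^{-d(\I,g)}$. By \eqref{eq:Decay} and (F2), the functional $\Phi(h)=\int k_0\,dL_h$ is thus bounded and continuous on each uniformly quasisymmetric family.

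Put $h_j^s(x)=h_j(\E^sx)/h_1(\E^s)$. On the geodesics joining $\E^S$ to $-\E^T$, the Liouville measure is $dS\,dT/(4\cosh^2\frac{S-T}2)$. So, for $s<s'$,
$$
(D_{s'}-D_s)(V_{L_{h_j}})=\Phi(h_j^{s'})-\Phi(h_j^s)-2\int_{S_j(s)}^{S_j(s')}\theta_j(S)\,dS.
$$
The left side is the same for $j=1$ and $j=2$. Subtracting and using $|\theta_2|\leq1$, we find
\begin{equation}\label{eq:Boundary}
2\int_{S_1(s)}^{S_1(s')}(\theta_1-\theta_2)\,dS\leq\eta(s)+\eta(s'),
\end{equation}
where $\eta(s)=|\Phi(h_1^s)-\Phi(h_2^s)|+2(S_2(s)-S_1(s))$.

\step{2} \emph{The boundary terms tend to $0$.}
\medskip

The function $\eta$ is bounded, so \eqref{eq:Boundary} shows that $\theta_1-\theta_2$ is integrable. Let $|s_n|\to\infty$. The maps $h_j^{s_n}$ are uniformly quasisymmetric, fix $0$ and $\infty$, and send $1$ into a compact subset of $\left]0,\infty\right[$. After passing to a subsequence, they converge to quasisymmetric homeomorphisms $\bar h_1\leq\bar h_2$.

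By dominated convergence, the function $\bar\theta_j$ associated to $\bar h_j$ is the limit of the translates $\theta_j(\,\cdot+S_1(s_n))$. Since $\theta_1-\theta_2$ is integrable and $|S_1(s_n)|\to\infty$, we get $\bar\theta_1=\bar\theta_2$. Hence $\bar h_1=\bar h_2$, and $\eta(s_n)\to0$ along the subsequence. This proves that $\eta(s)\to0$ as $|s|\to\infty$.

\medskip
Letting $s\to-\infty$ and $s'\to\infty$ in \eqref{eq:Boundary} now gives $\theta_1=\theta_2$. So $h_1=h_2$, a contradiction.
\end{proof}

\subsection{The map $\La$ is surjective}

\begin{prop}\label{prop:Surjective}
For every $\beta\in\ML(X_0)$, there is $[h]\in\T(X_0)$ with $\La([h])=\beta$.
\end{prop}

\begin{proof}
For $W\in\Z(X_0)$, let $\alpha_W\in\ML(X_0)$ be the lamination with vector field $W$, and let $[h_W]=E^{\alpha_W}[\id]$. Define $\Pi\colon\Z(X_0)\to\Z(X_0)$ by
$$
\Pi(W)=W-V_{L_{h_W}}+V_\beta.
$$
By Lemma~\ref{lem:FourPoint} and Theorem~\ref{thm:Earthquake}, $\|\Pi(W)\|_\Z\leq\|V_\beta\|_\Z+C\log(2+\|W\|_\Z)$. So $\Pi$ sends a sufficiently large closed ball $\mathcal B\subset\Z(X_0)$ into itself.

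Give $\Z(X_0)$ the Hausdorff locally convex topology defined by the four-point functionals. The ball $\mathcal B$ is closed for it. By Lemma~\ref{lem:FourPoint}, the bounded set $\{\alpha_W;\,W\in\mathcal B\}$ is weak* closed, hence weak* compact, and $\alpha\mapsto V_\alpha$ maps it continuously and bijectively onto $\mathcal B$. So this map is a homeomorphism, and $\mathcal B$ is compact and metrizable.

For $W\in\mathcal B$, the currents $L_{h_W}$ have bounded norm, and by (F4) they depend weak* continuously on $W$. Lemma~\ref{lem:FourPoint} then shows that $\Pi$ is continuous on $\mathcal B$. The Schauder--Tychonoff theorem provides a fixed point $W$. It satisfies $V_{L_{h_W}}=V_\beta$, that is, $\La([h_W])=\beta$.
\end{proof}

\subsection{The inverse of $\La$ is continuous}
The map $\La=\RR\circ\LL$ is continuous because $\RR$ and $\LL$ are. Together with Propositions~\ref{prop:Bounded}, \ref{prop:Injective} and \ref{prop:Surjective}, the next statement completes the proof of Theorem~\ref{thm:Main}.

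\begin{prop}
If $\La([h_n])\to\La([h])$, then $[h_n]\to[h]$ in $\T(X_0)$.
\end{prop}

\begin{proof}
We have $\|V_{L_{h_n}}-V_{L_h}\|_\Z\to0$, and $\|L_{h_n}\|$ is bounded by Proposition~\ref{prop:Bounded}. By (F1), it suffices to show that $L_{h_n}\to L_h$. If this fails, then along a subsequence there are a test function $\xi$, a number $\epsilon>0$ and isometries $\phi_n\in\HHH$ with
$$
\Bigl|\int\xi\,d\bigl(L_{h_n\circ\phi_n}-L_{h\circ\phi_n}\bigr)\Bigr|\geq\epsilon.
$$
By (F2), we may assume that the normalizations of $h_n\circ\phi_n$ and $h\circ\phi_n$ converge to quasisymmetric maps $k_1$ and $k_2$. Then $L_{k_1}\neq L_{k_2}$. On the other hand, the $\HHH$--invariance of $\|\ \|_\Z$ and Lemma~\ref{lem:FourPoint} give $V_{L_{k_1}}=V_{L_{k_2}}$. This contradicts Proposition~\ref{prop:Injective}.
\end{proof}

\section{The Thurston bordification is a closed ball}\label{sect:Ball}

The bordification $\T(X_0)\cup\PML(X_0)$ is a subspace of the projectivization of $\CC(X_0)$. By Lemma~\ref{lem:Topology}, this projectivization is homeomorphic to the set of currents of norm $1$, so we can argue with sequences.

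\begin{proof}[Proof of Theorem~\ref{thm:Ball}]
Let $\Psi\colon\ML(X_0)\to\T(X_0)$ be the homeomorphism $\alpha\mapsto E^\alpha[f]$ for a given $[f]$. (The proof works equally well for $\Psi=\La^{-1}$.) For $W$ in the closed unit ball of $\Z(X_0)$, put $\epsilon=1-\|W\|_\Z$ and
$$
F(W)=\begin{cases}\epsilon\,\LL\bigl(\Psi(\alpha_W/\epsilon)\bigr)&\text{if }\epsilon>0,\\ \alpha_W&\text{if }\epsilon=0.\end{cases}
$$
By Theorem~\ref{thm:Earthquake}, for $\epsilon>0$,
\begin{equation}\label{eq:Radial}
\|F(W)-\alpha_W\|\leq C(f)\,\epsilon\log(2+1/\epsilon).
\end{equation}
So $F$ is continuous, and it never vanishes. Its projectivization is a continuous bijection from the closed ball to $\T(X_0)\cup\PML(X_0)$. It sends the open ball to $\T(X_0)$, and the radii to the earthquake rays from $[f]$.

To show that the inverse is continuous, suppose that $t_nF(W_n)\to F(W)$ with $t_n>0$. If $\|W\|_\Z<1$, then $\|W_n\|_\Z<1$ for large $n$, because $\ML(X_0)$ is closed. Then $W_n\to W$ by (F1) and (F3).

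Now let $\|W\|_\Z=1$. We claim that $\|W_n\|_\Z\to1$. Otherwise, along a subsequence, $F(W_n)$ is a multiple of a Liouville current whose norm stays between two positive constants. A further subsequence of these Liouville currents converges to a multiple of the lamination $\alpha_W$. This is impossible, since the image of $\LL$ is closed and Liouville currents have full support.

By \eqref{eq:Radial}, it follows that $\|F(W_n)-\alpha_{W_n}\|\to0$. As $\|\alpha_{W_n}\|\asymp1$ for large $n$, the numbers $t_n$ are bounded, and so $t_n\alpha_{W_n}\to\alpha_W$. Taking vector fields gives $t_nW_n\to W$. Comparing norms shows that $t_n\to1$, and therefore $W_n\to W$.
\end{proof}

\section{Optimality of the estimates}\label{sect:Optimal}

In the upper half-plane, let $\alpha$ be the bounded lamination whose leaves join $-\E^s$ to $\E^s$, with transverse measure $ds$. For $t>0$, set $k=\sqrt{1+t^2}$ and $\tau=2\log(t+k)$.

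\begin{lem}\label{lem:Example}
The point $E^{t\alpha}[\id]$ is represented by the homeomorphism $h$ with $h(\E^s)=\E^{ks}$ and $h(-\E^s)=-\E^{ks+\tau}$.
\end{lem}

\begin{proof}
The vector field $A=x\,\partial_x$ permutes the leaves, and $B=\frac12(x^2-1)\partial_x$ generates the left shear along the leaf $s=0$. Approximate $t\alpha$ by the leaves $s\in\epsilon\mathbb Z$, each with weight $\epsilon t$. By (F4) and the Lie product formula, the earthquake acts on the leaf $s$ by $\exp(s(A+tB))\exp(-sA)$. It therefore sends $\pm\E^s$ to $\exp(s(A+tB))(\pm1)$.

The zeros of $A+tB$ are $x_\pm=(-1\pm k)/t$. The M\"obius map $m(x)=\frac{x-x_+}{x-x_-}$ conjugates the flow of this field to multiplication by $\E^{ks}$. Finally $m(1)>0$, and
$$
-\frac{m(-1)}{m(1)}=\frac{(t+k)^2-1}{1-(k-t)^2}=(t+k)^2=\E^\tau.
$$
Postcomposing the earthquake with $m/m(1)$ gives $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Optimal}]
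Give the geodesic joining $\E^s$ to $-\E^{s'}$ the coordinates $\sigma=\frac12(s+s')$ and $v=s-s'$. By Lemma~\ref{lem:Example}, on these geodesics
$$
dL_t=k\,d\sigma\cdot\frac{k\,dv}{4\cosh^2\frac{kv-\tau}2}.
$$
The second factor is a probability measure $\pi_t$ with density at most $k/4$. For large $t$, it gives mass at least $\frac12$ to the interval $[\frac\tau{2k},\frac{3\tau}{2k}]\subset[0,\frac14]$.

The square $\Omega=\{|\sigma|,|v|\leq\frac12\}$ is contained in $G_\I(1)$, and the coordinates are bi-Lipschitz for $d_\I$ on it. For a lamination $\beta$, use the test function
$$
\xi(g)=\omega\bigl(d_\I(g,\ \operatorname{Supp}(\beta)\cup(G-\Omega))\bigr).
$$
It has modulus of continuity $\omega$, is supported in $\Omega$, and satisfies $\int\xi\,d\beta=0$.

First take $\beta=t\alpha$ and $\omega(r)=r$. The support of $\beta$ is the line $v=0$. So $\xi\gtrsim\tau/k$ when $|\sigma|\leq\frac14$ and $v\in[\frac\tau{2k},\frac{3\tau}{2k}]$. This gives $\int\xi\,dL_t\gtrsim\tau\asymp\log t$, which is the first inequality.

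Now let $\beta$ and $\omega$ be arbitrary. Two leaves of $\beta$ in $\Omega$ do not cross, so they satisfy $|v_1-v_2|\leq2|\sigma_1-\sigma_2|$. For fixed $\sigma$, the values of $v$ for which both coordinates of $(\sigma,v)$ are within $\frac1{6k}$ of those of such a leaf therefore lie in an interval of length $\frac1k$. This interval has $\pi_t$--mass at most $\frac14$.

For each $|\sigma|\leq\frac14$, the concavity of $\omega$ then gives $\xi\gtrsim\omega(1/k)$ on a set of $v$ of $\pi_t$--mass at least $\frac14$. Hence $\int\xi\,dL_t\gtrsim k\,\omega(1/k)\asymp t\,\omega(1/t)$, which is the second inequality.
\end{proof}

\end{document}
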